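\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\bfk{\mathbf{k}}
\def\bfx{\mathbf{x}}
\def\bfe{\mathbf{e}}
\def\Qbar{{\overline{\mathbf{Q}}}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_{\mathsf{m}}}
\def\Bir{\mathsf{Bir}}
\def\SL{\mathsf{SL}}
\def\Cr{\mathrm{Cr}}
\def\Pic{\mathrm{Pic}}
\def\Num{\mathrm{Num}}
\def\Id{\mathrm{Id}}
\def\sd{\mathbin{\triangle}}

\numberwithin{equation}{section}

\begin{document}

\title{Distortion in the plane Cremona group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cantat and Cornulier on distortion in the plane Cremona group. Over any field, distorted elements are elliptic. Over an algebraically closed field of characteristic zero, an elliptic element of infinite order is doubly exponentially distorted if it is virtually unipotent, and exponentially distorted if it is not. The first statement is reduced to linear algebra in the Picard-Manin lattice, without using the classification of birational maps by degree growth.
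\end{abstract}

\maketitle

\section{Introduction}

Let $\bfk$ be a field, and let $\Cr_2(\bfk)$ be the group of birational transformations of $\P^2_\bfk$. Cantat and Cornulier \cite{CC} determined the distorted elements of this group and their distortion functions. We reprove their theorem with three elementary arguments: (1) a bound on the height of a single point; (2) an inequality between the degree and the word length of a map that fixes an integral isotropic class; (3) a counting argument which confines the action of a distorted map to a lattice of finite rank.

\subsection{Distortion}\label{par:distortion}

Let $G$ be a group. Throughout, $S$ denotes a finite symmetric subset of $G$ containing $1$, and $\vert\cdot\vert_S$ is the word length on the subgroup $\langle S\rangle$. The {\bf distortion function} of $f\in\langle S\rangle$ is
\[
\delta_{f,S}(\ell)=\sup\{n\geq 0 \; ;\; f^n\in S^\ell\}.
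\]
Write $\phi\preceq\psi$ if $\phi(\ell)\leq C\psi(C\ell)+C$ for some integer $C\geq 1$ and all $\ell$. The distortion of $f$ in $G$ is {\bf at least} $\phi$ if $\phi\preceq\delta_{f,S}$ for some $S$, and {\bf at most} $\phi$ if $\delta_{f,S}\preceq\phi$ for every $S$ with $f\in\langle S\rangle$. It is {\bf exponential} if both hold for $\phi=\exp$, and {\bf doubly exponential} if both hold for $\phi=\exp\circ\exp$. These notions are invariant under conjugacy.

The element $f$ is {\bf undistorted} if its distortion is at most linear, and {\bf distorted} otherwise. By subadditivity, $\vert f^n\vert_S/n$ converges to its infimum $\sigma$, and $\delta_{f,S}(\ell)\leq \ell/\sigma$ if $\sigma>0$. So, for a distorted element there is a set $S$ such that
\begin{equation}\label{eq:sublinear}
\vert f^n\vert_S=o(n).
\end{equation}

\subsection{Distortion in the Cremona group}

An element $f$ of $\Cr_2(\bfk)$ is defined by three homogeneous polynomials of the same degree without common factor. This degree is denoted by $\deg(f)$, and $f$ is {\bf elliptic} if the sequence $\deg(f^n)$ is bounded.

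\begin{thm}[Cantat and Cornulier]\label{main}
Let $\bfk$ be a field and let $f\in\Cr_2(\bfk)$.
\begin{enumerate}
\item If $f$ is distorted, it is elliptic.
\item Suppose that $\bfk$ is algebraically closed of characteristic $0$ and that $f$ is elliptic of infinite order. The distortion of $f$ is doubly exponential if $f$ has a positive power which is conjugate to a unipotent automorphism of $\P^2_\bfk$. In all other cases it is exponential.
\end{enumerate}
\end{thm}

The proof uses two facts from birational geometry, both of which are also used in \cite{CC}: the action of $\Cr_2(\bfk)$ on the Picard-Manin lattice, for~(1), and the normal form of elliptic elements (Theorem~\ref{thm:BD}), for~(2). The other ingredients are textbook algebra and number theory. Section~\ref{par:heights} proves (2). Sections~\ref{par:lattice} and~\ref{par:PM} prove (1) and can be read first.

\subsection{Lattices, horospheres, and distortion}

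Assertion (1) was proved in \cite{CC} and, independently, by Blanc and Furter \cite{BF}. Both proofs start from the classification of Gizatullin, Cantat, and Diller and Favre \cite{Giz,Can,DF}, which divides non-elliptic elements into loxodromic maps, Jonqui\`eres twists and Halphen twists. The first class is handled by degrees, and the second by a theorem of Blanc and D\'eserti on base points \cite{BD}. The difficulty lies with Halphen twists. Cantat and Cornulier put the invariant pencil in Halphen's normal form, and show that the translates of a small invariant horoball in the Picard-Manin space are pairwise disjoint. Blanc and Furter rely on their algorithm for the least number of Jonqui\`eres factors of a birational map.

Our main observation is that disjointness is not needed. It suffices that the orbit of the class of a line avoid \emph{one} horoball, and this is automatic when the center of the horoball is an integral class, because a non-zero integer has absolute value at least $1$ (Lemma~\ref{lem:isotropic}). As nothing else is required of that class, linear algebra can produce it. Invariant fibrations, Halphen pencils and the classification then disappear from the proof.

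\subsection{Remarks on earlier work}

Measuring word length along a horosphere is an idea of \cite{CC}. So is the plan of Section~\ref{par:heights}, with monomial maps for the lower bounds, and heights and specialization for the upper bounds. The change there is that we follow the height of a point rather than that of a formula. Common factors become harmless, so Gelfond's inequality and the estimates on the coefficients of compositions are no longer needed. The trace identity in Lemma~\ref{lem:lower} is classical (see \cite[\S 2]{Franks}).

The first half of the proof of Lemma~\ref{lem:finite-rank} is the standard argument for a cyclic group commensurating a subset (see \cite[\S 6.A]{Cor}). The lemma is a lattice version of the regularization criterion of \cite[Theorem B]{BD}; Lonjou and Urech \cite{LU} regularize distorted elements by means of cube complexes. None of these results is assumed below.

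\section{Heights and elliptic elements}\label{par:heights}

In this section $\bfk$ is algebraically closed of characteristic $0$, and we prove the second assertion of Theorem~\ref{main}. The following normal form is \cite[Proposition 2.3]{BD}; for the base field, see the remark that ends the introduction of that paper.

\begin{thm}[Blanc and D\'eserti]\label{thm:BD}
An elliptic element of infinite order in $\Cr_2(\bfk)$ is conjugate to
\begin{equation}\label{eq:normal}
(x,y)\mapsto(\alpha x,\beta y)\qquad\text{or}\qquad (x,y)\mapsto(\alpha x,y+1)
\end{equation}
for some $\alpha,\beta\in\bfk^\times$.
\end{thm}

\subsection{Monomial transformations and lower bounds}

\begin{lem}\label{lem:lower}
Let $f\in\Cr_2(\bfk)$ have infinite order.
\begin{enumerate}
\item If $f$ is one of the maps \eqref{eq:normal}, its distortion is at least exponential.
\item If a positive power of $f$ is conjugate to a unipotent automorphism of $\P^2_\bfk$, the distortion of $f$ is at least doubly exponential.
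\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ contain $f$ and the three maps
\[
u(x,y)=(x,y+1),\qquad \theta(x,y)=(x,2y),\qquad m(x,y)=(x^2y,xy).
\]
The last one is the automorphism of $\Gm^2$ with matrix $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\in\SL_2(\Z)$. For $j\geq 1$, the trace $t_j$ of $M^j$ satisfies $2^j\leq t_j\leq 3^j$, and $M^j+M^{-j}=t_j\Id$ by the Cayley-Hamilton theorem. Diagonal maps are the translations of $\Gm^2$, and conjugation by $m$ acts on them through $M$. Hence every diagonal map $g\in S$ satisfies
\begin{equation}\label{eq:trace}
g^{t_j}=(m^jgm^{-j})(m^{-j}gm^{j}),\qquad \vert g^{t_j}\vert_S\leq 4j+2.
\end{equation}

(1) We have $f=g$ or $f=gu=ug$ for a diagonal map $g$, which we include in $S$. The relation $\theta u\theta^{-1}=u^2$ gives $u^{2n+\epsilon}=\theta u^n\theta^{-1}u^\epsilon$ for $\epsilon\in\{0,1\}$, so $\vert u^n\vert_S\leq 1+3\log_2 n$ by induction. Therefore $\vert f^{t_j}\vert_S\leq (4j+2)+(6j+1)$, and $\delta_{f,S}(10j+3)\geq 2^j$.

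(2) The Jordan form of a non-trivial unipotent automorphism is $u$ or $(x+y,y+1)$. As noted in \cite{BD}, the map $(x-y(y-1)/2,\,y)$ conjugates the second to the first. We may thus assume that $f^q=u$ for some $q\geq 1$. Then
\[
f^{q2^{t_j}}=\theta^{t_j}u\,\theta^{-t_j},
\]
and \eqref{eq:trace}, applied to $\theta$, gives $\delta_{f,S}(8j+5)\geq 2^{2^j}$.
\end{proof}

\subsection{Heights of points and upper bounds}

Let $h\geq 0$ be the absolute logarithmic Weil height on $\P^2(\Qbar)$, viewed also as a function of non-zero vectors. For $p$ with coordinates $p_i$ in a number field, $h(p)=\sum_v\log\max_i\vert p_i\vert_v$, the sum being over the normalized absolute values of that field. For $a\in\Qbar$, put $h(a)=h(a,0,1)$. We need the following basic properties (see \cite[\S B.2]{HS}).
\begin{itemize}
\item[(H1)] $h(a,b,1)\geq\max(h(a),h(b))$, and $h(n)=\log n$ for integers $n\geq 1$.
\item[(H2)] For $a,b\in\Qbar^\times$ and $n\in\Z$, we have $h(ab)\leq h(a)+h(b)$ and $h(a^n)=\vert n\vert h(a)$. Moreover $h(a)>0$ unless $a$ is a root of unity (Kronecker).
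\item[(H3)] If $F$ is a triple of homogeneous polynomials of degree $d$ over $\Qbar$, there is a constant $C_F$ such that $h(F(p))\leq d\,h(p)+C_F$ whenever $F(p)\neq 0$.
\end{itemize}
Property (H3) is the triangle inequality: $\max_i\vert F_i(p)\vert_v\leq C_v\max_i\vert p_i\vert_v^d$, with $C_v=1$ for all but finitely many $v$.

\begin{pro}\label{pro:upper}
Let $f$ be one of the maps \eqref{eq:normal}, and let $S$ be a finite subset of $\Cr_2(\bfk)$. There is a constant $C$ such that, whenever $f^n\in S^\ell$ with $n,\ell\geq 1$,
\begin{enumerate}
\item $n\leq C^\ell$ if $\alpha$ is not a root of unity;
\item $\log n\leq C^\ell$ if $f(x,y)=(\alpha x,y+1)$.
\end{enumerate}
\end{pro}

\begin{proof}
Lift $f$ to the linear map $A(x,y,z)=(\alpha x,\beta y,z)$ or $(\alpha x,y+z,z)$. Lift each $s\in S$ to a homogeneous polynomial map $\hat s\colon\A^3_\bfk\to\A^3_\bfk$, and let $D\geq 2$ be an integer bounding their degrees. The image of $\hat s$ is a cone over a dense subset of $\P^2_\bfk$, so $\hat s$ is dominant. In characteristic $0$, this is equivalent to the Jacobian determinant of $\hat s$ being a non-zero polynomial.

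\smallskip
\noindent{\bf Specialization.--} Let $R\subset\bfk$ be the $\Q$-algebra generated by the coefficients of $A$ and of the $\hat s$. Choose a non-zero coefficient in each Jacobian determinant, and let $\rho\in R$ be their product. Since $R$ is a domain, finitely generated over $\Q[\alpha]$, there is a non-zero $\gamma\in\Q[\alpha]$ such that every homomorphism $\Q[\alpha]\to\Qbar$ not vanishing at $\gamma$ extends to a homomorphism $R\to\Qbar$ not vanishing at $\rho$ (see \cite[Proposition 5.23]{AM}). If $\alpha$ is algebraic, we extend any embedding of the field $\Q[\alpha]$. If $\alpha$ is transcendental, we send it to an integer $\geq 2$ which is not a root of the polynomial $\gamma$, and extend.

Denote the specialized objects by a prime. Each $\hat s'$ has a non-zero Jacobian determinant, hence is dominant. The number $\alpha'$ is non-zero, and is a root of unity only if $\alpha$ is. By (H3) and $D\geq 2$, there is a constant $C_0\geq 0$ such that
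\begin{equation}\label{eq:step}
h(\hat s'(p))+C_0\leq D\,(h(p)+C_0)
\end{equation}
for all $s\in S$ and all $p\in\Qbar^3$ with $\hat s'(p)\neq 0$. None of these choices depends on $n$ or $\ell$.

\smallskip
\noindent{\bf Evaluation at one point.--} Suppose that $f^n=s_1\cdots s_\ell$ with $s_i\in S$. The vectors $\hat s_1\circ\cdots\circ\hat s_\ell(\bfx)$ and $A^n\bfx$ are proportional. The vanishing of their exterior product is a polynomial identity over $R$, so it survives specialization:
\[
F(\bfx)\wedge (A')^n\bfx=0,\qquad\text{where } F=\hat s'_1\circ\cdots\circ\hat s'_\ell .
\]
The map $F$ is dominant, hence non-zero, and it is homogeneous of degree at most $D^\ell$. So there are integers $1\leq a,b\leq D^\ell+1$ such that $F$ does not vanish at $p=(a,b,1)$. This point has height $\log\max(a,b)\leq D^\ell$.

Since each $\hat s'_i$ fixes the origin, none of the successive images of $p$ is zero, and we can apply \eqref{eq:step} $\ell$ times. As $F(p)$ and $(A')^np$ are non-zero and proportional, we obtain
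\[
h((A')^np)=h(F(p))\leq D^\ell(h(p)+C_0)\leq (1+C_0)D^{2\ell}.
\]
Now $(A')^np=((\alpha')^na,\ast,1)$. By (H1) and (H2),
\[
n\,h(\alpha')\leq h((\alpha')^na)+\log a\leq (2+C_0)D^{2\ell},
\]
and $h(\alpha')>0$ if $\alpha$ is not a root of unity. This proves (1). In case (2), the middle coordinate of $(A')^np$ is $b+n$, so $\log n\leq h(b+n)\leq (1+C_0)D^{2\ell}$.
\end{proof}

\subsection{Proof of the second assertion of Theorem~\ref{main}}

By Theorem~\ref{thm:BD}, we may assume that $f$ is one of the maps \eqref{eq:normal}. If $f$ is diagonal, $\alpha$ and $\beta$ are not both roots of unity, and after exchanging $x$ and $y$ we may assume that $\alpha$ is not one.

If $\alpha$ is not a root of unity, the distortion of $f$ is exponential by Lemma~\ref{lem:lower}(1) and Proposition~\ref{pro:upper}(1). Lemma~\ref{lem:lower}(2) then shows that no positive power of $f$ is conjugate to a unipotent automorphism.

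If $\alpha^q=1$ for some $q\geq 1$, then $f=(\alpha x,y+1)$, and $f^q=(x,y+q)$ is unipotent. The distortion of $f$ is doubly exponential by Lemma~\ref{lem:lower}(2) and Proposition~\ref{pro:upper}(2). \qed

\section{Non-distortion in Lorentzian lattices}\label{par:lattice}

In this section we prove a statement on groups of isometries, Theorem~\ref{thm:lattice}, which contains the first assertion of Theorem~\ref{main}.

\subsection{Lattices and degrees}

Let $\Lambda$ be a free abelian group with a basis $\{\bfe_0\}\sqcup B$, of any cardinality. Endow it with the symmetric bilinear form for which this basis is orthogonal, $\bfe_0\cdot\bfe_0=1$, and $\bfe\cdot\bfe=-1$ for all $\bfe\in B$. We write $\sd$ for the symmetric difference of subsets of $\Lambda$.

\begin{thm}\label{thm:lattice}
Let a group $G$ act on $\Lambda$ by linear isometries. Assume that, for every $g\in G$,
\begin{itemize}
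\item[(i)] the integer $\deg(g):=\bfe_0\cdot g\bfe_0$ is positive;
\item[(ii)] the set $gB\sd B$ is finite.
\end{itemize}
If $f\in G$ is distorted, the sequence $\deg(f^n)$ is bounded.
\end{thm}

We keep these hypotheses until the end of the section. Let $\Vert\cdot\Vert$ be the euclidean norm for which the basis is orthonormal. Then $\vert v\cdot v'\vert\leq\Vert v\Vert\,\Vert v'\Vert$ and $\Vert g\bfe_0\Vert^2=2\deg(g)^2-1$. Since $\deg(g^{-1})=\deg(g)$, we get
\begin{equation}\label{eq:submult}
\deg(gg')=g^{-1}\bfe_0\cdot g'\bfe_0\leq 2\deg(g)\deg(g').
\end{equation}
The function $g\mapsto\#(gB\sd B)$ is subadditive, because $gg'B\sd B$ is contained in $g(g'B\sd B)\cup(gB\sd B)$. Given $S$, let $D$ be an upper bound for $\deg(s)$ and $\#(sB\sd B)$ on $S$. Then, for $g\in\langle S\rangle$,
\begin{equation}\label{eq:easy}
\deg(g)\leq (2D)^{\vert g\vert_S}\qquad\text{and}\qquad \#(gB\sd B)\leq D\,\vert g\vert_S .
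\end{equation}

\subsection{Isotropic vectors}

On the stabilizer of an isotropic vector of $\Lambda$, the exponential bound on the degree improves to a quadratic one. The elements of $S$ are not required to fix this vector.

\begin{lem}\label{lem:isotropic}
Let $c\in\Lambda$ be non-zero, with $c\cdot c=0$. If $g\in\langle S\rangle$ fixes $c$, then
\[
\deg(g)\leq 1+D\,(\bfe_0\cdot c)^2\,\vert g\vert_S^2 .
\]
\end{lem}

\begin{proof}
Let $p$ be in the orbit $G\bfe_0$. The form is negative definite on $p^\perp$, as it is on $\bfe_0^\perp$. Thus the integer $p\cdot c$ is not zero:
\begin{equation}\label{eq:integer}
\vert p\cdot c\vert\geq 1 .
\end{equation}
On the hyperplane $c^\perp\subset\Lambda\otimes\R$ the form is negative semi-definite. Indeed, adding a suitable multiple of $c$ moves any $v\in c^\perp$ into $\bfe_0^\perp$ without changing $v\cdot v$. So $N(v)=\sqrt{-v\cdot v}$ is a seminorm on $c^\perp$.

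Put $\bar p=p/(p\cdot c)$. For $p,q\in G\bfe_0$, the vector $\bar p-\bar q$ lies in $c^\perp$, and
\begin{equation}\label{eq:N}
N(\bar p-\bar q)^2=\frac{2\,p\cdot q}{(p\cdot c)(q\cdot c)}-\frac{1}{(p\cdot c)^2}-\frac{1}{(q\cdot c)^2}.
\end{equation}
Write $g=s_1\cdots s_\ell$ with $s_i\in S$ and $\ell=\vert g\vert_S$, and set $p_i=s_1\cdots s_i\bfe_0$. Then $p_{i-1}\cdot p_i=\deg(s_i)$, so \eqref{eq:integer} and \eqref{eq:N} give $N(\bar p_{i-1}-\bar p_i)\leq\sqrt{2D}$. The endpoints $p_0=\bfe_0$ and $p_\ell=g\bfe_0$ have the same product with $c$, because $gc=c$. By \eqref{eq:N} and the triangle inequality,
\[
\frac{2(\deg(g)-1)}{(\bfe_0\cdot c)^2}=N(\bar p_0-\bar p_\ell)^2\leq 2D\ell^2 . \qedhere
\]
\end{proof}

\begin{rem}
In the language of hyperbolic geometry, \eqref{eq:integer} says that $G\bfe_0$ avoids an open horoball centered at $c$, and $N(\bar p-\bar q)$ is the horospherical distance between the projections of $p$ and $q$ to its boundary.
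\end{rem}

\subsection{Reduction to finite rank}

\begin{lem}\label{lem:finite-rank}
Let $f\in G$ satisfy $\#(f^nB\sd B)=o(n)$. Then $\bfe_0=w+r$ with $w,r\in\Lambda$, where the vectors $f^nw$, $n\in\Z$, generate a free abelian group of finite rank, and the norms $\Vert f^nr\Vert$ are bounded. Moreover,
\begin{equation}\label{eq:deg-w}
\deg(f^n)=w\cdot f^nw+O(1).
\end{equation}
\end{lem}

\begin{proof}
Consider the set
\[
B'=\{v\in\Lambda\; ;\; f^nv\in B\text{ for all large } n\}.
\]
It satisfies $fB'=B'$. Its elements have square $-1$ and are pairwise orthogonal, since a large power of $f$ maps any two of them into $B$.

We claim that $B\sd B'$ is finite. An $f$-orbit in $\Lambda$ that misses the finite set $B\sd f^{-1}B$ is contained in $B$ or disjoint from $B$, so it does not meet $B\sd B'$. Only finitely many orbits remain, and it is enough to treat an infinite one, say $\{f^iv\;;\;i\in\Z\}$. Set $\chi(i)=1$ if $f^iv\in B$, and $\chi(i)=0$ otherwise. We have $\chi(i)\neq\chi(i+1)$ only when $f^iv\in B\sd f^{-1}B$. So, for some $i_0\geq 1$, the function $\chi$ is constant on each of the half-lines $i\leq -i_0$ and $i\geq i_0$. If the two constants were different, $f^iv$ would belong to $f^nB\sd B$ for all $i_0\leq i\leq n-i_0$, contrary to the hypothesis. Thus $\chi(i)$ equals its limit at $+\infty$ for all but finitely many $i$. This means that the orbit meets $B\sd B'$ in a finite set, and the claim follows.

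Since $B'\setminus B$ is finite and $\bfe_0$ is orthogonal to $B$, the sum
\[
r=-\sum_{\bfe\in B'}(\bfe_0\cdot\bfe)\,\bfe
\]
is finite, and $w=\bfe_0-r$ is orthogonal to $B'$. All the vectors $f^nw$ are then orthogonal to $B'$, and in particular to $B\cap B'$. So they lie in the group generated by $\bfe_0$ and the finite set $B\setminus B'$.

The norm $\Vert\cdot\Vert$ is bounded on the $f$-invariant set $B'$, again because $B'\setminus B$ is finite. Hence $\Vert f^nr\Vert$ is bounded. Finally, by orthogonality, $\deg(f^n)=w\cdot f^nw+r\cdot f^nr$, which gives \eqref{eq:deg-w}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}

Choose $S$ as in \eqref{eq:sublinear}. By \eqref{eq:easy}, Lemma~\ref{lem:finite-rank} applies to $f$. Let $L$ be the lattice of finite rank generated by the $f^nw$, $n\in\Z$; it satisfies $fL=L$. By \eqref{eq:easy} again,
\[
\Vert f^nw\Vert\leq\sqrt2\deg(f^n)+\Vert f^nr\Vert\leq e^{o(n)}\qquad (n\to+\infty).
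\]
So the forward orbit of every vector of $L$ grows subexponentially, and the eigenvalues of $f$ on $L$ have modulus at most $1$. They are non-zero and they are the roots of a monic integer polynomial; by Kronecker's theorem, they are roots of unity. Hence some power $g=f^q$, $q\geq 1$, is unipotent on $L$. It follows that
\[
P(n)=w\cdot g^nw=\sum_{j\geq 0}\binom{n}{j}\,w\cdot(g-1)^jw
\]
is a polynomial function of $n\in\Z$. It is even, because $w\cdot g^nw=g^{-n}w\cdot w$.

Let us show that $P$ is constant. This is clear if $gw=w$. Otherwise, let $c$ be the last non-zero term of the sequence $(g-1)^jw$, $j\geq 1$. Then $gc=c$, and $c=gv-v$ for some $v\in L$, so that
\[
c\cdot c=c\cdot gv-c\cdot v=g^{-1}c\cdot v-c\cdot v=0 .
\]
Lemma~\ref{lem:isotropic} and \eqref{eq:sublinear} now give $\deg(g^n)=o(n^2)$, and so $P(n)=o(n^2)$ by \eqref{eq:deg-w}. An even polynomial with this property is constant.

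By \eqref{eq:deg-w}, the sequence $\deg(f^{qn})$ is bounded. By \eqref{eq:submult}, so is $\deg(f^n)$. \qed

\section{The Picard-Manin lattice}\label{par:PM}

It remains to check that the Cremona group satisfies the hypotheses of Theorem~\ref{thm:lattice}.

\subsection{The action of $\Cr_2(\bfk)$}\label{par:action}

Let $\bfk$ be algebraically closed, of any characteristic. The following construction is due to Manin \cite{Manin}; all the facts we state about it are in \cite[\S 2.1]{BF}. The {\bf Picard-Manin lattice} $\Lambda$ is the direct limit, under pull-back, of the groups $\Pic(X)$, where $X\to\P^2_\bfk$ ranges over finite sequences of blow-ups of points. Each blow-up adds an orthogonal summand of rank one, generated by a class of square $-1$. Thus the intersection form on $\Lambda$ has an orthogonal basis $\{\bfe_0\}\sqcup B$ as in Section~\ref{par:lattice}. Here $\bfe_0$ is the class of a line, and $B$ consists of the exceptional classes $\bfe_p$ of all points $p$ of the plane, proper or infinitely near.

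Every $g\in\Cr_2(\bfk)$ can be written $g=\eta\circ\pi^{-1}$, where $\pi,\eta\colon X\to\P^2_\bfk$ are sequences of blow-ups. Each of $\pi$ and $\eta$ identifies $\Lambda$ with the analogous limit over $X$. Composing the first identification with the inverse of the second defines an action of $\Cr_2(\bfk)$ on $\Lambda$ by isometries, and
\[
\bfe_0\cdot g\bfe_0=\eta^*\bfe_0\cdot\pi^*\bfe_0=\deg(g).
\]
This gives (i). A proper or infinitely near point of $X$ determines a point $p$ of the plane through $\pi$ and a point $q$ through $\eta$, both possibly infinitely near, and $g\bfe_p=\bfe_q$. Every $p$ occurs in this way, except the finitely many points blown up by $\pi$. Likewise every $q$ occurs, except those blown up by $\eta$. So $gB\sd B$ is finite, which is (ii).

\subsection{Proof of the first assertion of Theorem~\ref{main}}

Let $\bfk$ be any field and let $\overline{\bfk}$ be an algebraic closure. A distorted element $f$ of $\Cr_2(\bfk)$ remains distorted in the larger group $\Cr_2(\overline{\bfk})$, and the degrees of its iterates do not change. By Section~\ref{par:action} and Theorem~\ref{thm:lattice}, these degrees are bounded. \qed

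\begin{rem}
Cantat and Cornulier extend the first assertion to $\Bir(X)$ for every smooth projective surface $X$ over an algebraically closed field, with separate arguments for non-rational surfaces. The proof above covers this case as well. One replaces the summand $\Z\bfe_0$ of $\Lambda$ by the lattice $\Num(X)$ of numerical classes, which has finite rank, and takes for $\bfe_0$ an ample class. The Hodge index theorem shows that $\bfe_0^\perp$ is negative definite. With the norm $\Vert v\Vert^2=2(v\cdot\bfe_0)^2/(\bfe_0\cdot\bfe_0)-v\cdot v$, only the constants change in Section~\ref{par:lattice}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{BD}
J.~Blanc and J.~D\'eserti, Degree growth of birational maps of the plane, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 14} (2015), 507--533.

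\bibitem{BF}
J.~Blanc and J.-P. Furter, Length in the Cremona group, \emph{Ann. H. Lebesgue} {\bf 2} (2019), 187--257.

\bibitem{Can}
S.~Cantat, Dynamique des automorphismes des surfaces K3, \emph{Acta Math.} {\bf 187} (2001), 1--57.

\bibitem{CC}
S.~Cantat and Y.~de Cornulier, Distortion in Cremona groups, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 20} (2020), 827--858.

\bibitem{Cor}
Y.~Cornulier, Group actions with commensurated subsets, wallings and cubings, arXiv:1302.5982.

\bibitem{DF}
J.~Diller and C.~Favre, Dynamics of bimeromorphic maps of surfaces, \emph{Amer. J. Math.} {\bf 123} (2001), 1135--1169.

\bibitem{Franks}
J.~Franks, Distortion in groups of circle and surface diffeomorphisms, arXiv:0705.4054.

\bibitem{Giz}
M.~H. Gizatullin, Rational $G$-surfaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980), 110--144.

\bibitem{HS}
M.~Hindry and J.~H. Silverman, \emph{Diophantine geometry. An introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

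\bibitem{LU}
A.~Lonjou and C.~Urech, Actions of Cremona groups on CAT(0) cube complexes, \emph{Duke Math. J.} {\bf 170} (2021), 3703--3743.

\bibitem{Manin}
Yu.~I. Manin, \emph{Cubic forms. Algebra, geometry, arithmetic}, second edition, North-Holland, 1986.

\end{thebibliography}

\end{document}
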